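\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\begin{document}
\title{Fluctuation Analysis in the Neutral Case:\\ A Short Proof of the Stable Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A theorem of Angerer says that for a neutral mutation and Bellman-Harris proliferation, the number of mutants in a large culture is asymptotically stable with index 1. We give a short proof. Integrating the Bellman-Harris equation against $1$ and against time yields an exact formula for the generating function of the clone size. The logarithmic term appears in it explicitly, and the remainder is dealt with by dominated convergence. The only limit theorem on branching processes that we quote is the one for the mean. The same formula shows that the stable limit holds if and only if the offspring distribution satisfies $\sum\pi_k k\log^2k<\infty$, a condition weaker than Angerer's, and it identifies the centering constant.
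\end{abstract}

\section{Introduction}

When Luria and Delbr\"uck \cite{ld} counted resistant bacteria in parallel cultures, a few of the cultures turned out to hold far more than their share. The explanation is that a mutation which happens early has time to found a large clone. To turn such counts into a mutation rate one needs their distribution, and Lea and Coulson \cite{lc} supplied it for cells that split in two after exponential life-times. As the expected number of mutations grows, their distribution approaches a stable law of index 1 (see, e.g., \cite{mo,kl}). Actual life-times are far from exponential, however, and several authors have studied what happens when this assumption is dropped \cite{ok,hy,y}. Angerer \cite{a} proved that for a neutral mutation the stable limit survives under general non-lattice life-times, and that the details of proliferation show up in just two constants.

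His proof is the only one we know of in this generality, and it is long. It recovers the Markov property by passing to generating functionals of the age distribution, and expands these in telescoping series along a grid of times. The series are controlled by Schuh's limit theorems \cite{sch} and by estimates for rates of convergence, and the grid is finally removed by Kingman's lemma.

None of this is needed. Neutrality turns the Bellman-Harris equation into a renewal equation with a defect term. One integration shows that the total mass of the defect is a known constant. A second shows that the quantity we are after is, up to explicit constants, its centre of mass. What remains is to pass to the limit under an integral sign.

Some of the ingredients are old. Treating the nonlinear part of a branching equation as a defect in a renewal equation is a standard device \cite{ath,bd,dl}, and it has been used to obtain stable fluctuations of index 1 for branching random walks \cite{bim}. The moment $\sum\pi_kk\log^2k$ is familiar as the one which decides whether the normed limit $W$ of a branching process has a finite $W\log W$ moment \cite{bd}. Our Lemma \ref{conv} is a form of Athreya's convergence theorem \cite{ath}, which we reprove in the appendix so that nothing is left out of sight. The reduction of the theorem to the behaviour of one generating function near $1$ is taken from \cite{a}. Our contribution is the identity of Lemma \ref{ident} and the proof built on it. No result of \cite{a} is used.

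\section{The Luria-Delbr\"uck Distribution}

The model is that of \cite{a}. A mutant cell has life-time distribution function $G$ and is replaced at death by $k$ cells with probability $\pi_k$. Put $f(s):=\sum_k\pi_ks^k$ and $\mu:=f'(1)$. We assume throughout that $1<\mu<\infty$, that $G(0)=0$, and that $G$ is non-lattice. The size $Z_t$ of a clone of age $t$ has a probability generating function (PGF) $F_t$ which satisfies
\begin{equation}
F_t(s)=\big(1-G(t)\big)s+\int_{[0,t]}f\big(F_{t-y}(s)\big)\,dG(y)\:.\label{bh}
\end{equation}
The number $r$ of mutants in a culture with $m$ expected mutations has the PGF
\begin{equation}
\ex s^r=\exp\Big(m\big(g(s)-1\big)\Big)\:,\qquad g(s):=\beta\int_0^\infty e^{-\beta t}F_t(s)\,dt\:.\label{ldd}
\end{equation}
Non-mutant cells enter only through their Malthusian parameter $\beta>0$. The mutation is {\it neutral} if $\beta$ is the Malthusian parameter of the mutants as well, that is, if
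\begin{equation}
\mu\int_0^\infty e^{-\beta t}\,dG(t)=1\:.\label{neutral}
\end{equation}
Finally, set
\[
n_1:=\frac{\mu-1}{\beta\mu^2\int_0^\infty te^{-\beta t}\,dG(t)}\:,\qquad h(s):=\frac{1-f(s)}{1-s}\:.
\]

Angerer's standing assumption is that for small $s>0$,
\begin{equation}
\mu-h(1-s)=s^{\omega}(-\log s)^{-\alpha}\cL(-\log s)\:,\label{rv}
\end{equation}
with $\cL$ slowly varying at infinity. His condition $(\star)$ consists of \eqref{rv} together with one of the following:
\[
\omega>0\:;\qquad \omega=0,\ \alpha>2\:;\qquad \omega=0,\ \alpha=2,\ \int_1^\infty\frac{\cL(t)}{t}\,dt<\infty\:.
\]
We shall work instead with the condition
\begin{equation}
\sum_{k\geq1}\pi_k\,k\log^2k<\infty\:.\tag{L}\label{L}
\end{equation}

\begin{theorem}\label{main}
Let $r$ have the PGF \eqref{ldd}, and let the mutation be neutral. There exists a real number $\delta$ such that, as $m\to\infty$,
\[
\xi_m:=\frac{r}{n_1m}-\log(n_1m)-\frac{\delta}{n_1}
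\]
converges in distribution to a random variable $\xi$ with $\ex e^{i\theta\xi}=(-i\theta)^{-i\theta}$, if and only if \eqref{L} holds. In particular, $(\star)$ is sufficient, and for offspring distributions of the form \eqref{rv} it is also necessary.
\end{theorem}

The last sentence is Theorem 1 of \cite{a}. That theorem is worded as `iff $(\star)$', and its `only if' has to be read within the class \eqref{rv}: Proposition \ref{counter} below shows that the limit law does not force \eqref{rv} itself.

We use two standard facts about Laplace transforms. First, $\xi$ is the totally skewed stable variable of index 1 and scale $\pi/2$, so that $\ex e^{-\lambda\xi}=\lambda^\lambda$ for $\lambda>0$ \cite[Proposition 1.2.12]{st}. Second, if $\ex e^{-\lambda\xi_m}\to\ex e^{-\lambda\xi}<\infty$ for all $\lambda$ in some open interval, which need not contain $0$, then $\xi_m\to\xi$ in distribution \cite{mrs}.\\

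\noindent{\it Proof of Theorem \ref{main}}. Define
\[
\Delta(s):=\frac{1-g(s)}{1-s}+n_1\log(1-s)\:.
\]
We prove in Section \ref{general} (Lemma \ref{key}) that as $s\to1^-$, $\Delta(s)$ has a finite limit if \eqref{L} holds, and tends to $-\infty$ otherwise. Fix $\lambda>0$ and take $s=e^{-\lambda/(n_1m)}$. Then $m(1-s)=\lambda/n_1+O(1/m)$, and \eqref{ldd} gives
\begin{align}
\log\ex e^{-\lambda\xi_m}&=m(1-s)\big(n_1\log(1-s)-\Delta(s)\big)+\lambda\log(n_1m)+\frac{\lambda\delta}{n_1}\nonumber\\
&=\lambda\log\lambda+\frac{\lambda}{n_1}\Big(\delta-\big(1+o(1)\big)\Delta(s)\Big)+o(1)\:.\label{lap}
\end{align}
If \eqref{L} holds, choose $\delta:=\Delta(1^-)$. Then $\ex e^{-\lambda\xi_m}\to\lambda^\lambda$ for every $\lambda>0$, and so $\xi_m\to\xi$.

Suppose next that \eqref{L} fails, but that $\xi_m\to\xi$ for some $\delta$. By \eqref{lap}, $\ex e^{-\xi_m}\to\infty$. The variables $e^{-\xi_m}/\ex e^{-\xi_m}$ therefore tend to zero in probability although they have mean one. We reach a contradiction by showing that they are bounded in $L^2$. Let $Y$ have the PGF $g$, and put $Y_m:=Y/(n_1m)$. For $y\geq0$ we have $(1-e^{-y})^2\leq\min(1,y^2)\leq7\int_0^1(1-\cos\theta y)\,d\theta$. Hence, by \eqref{ldd},
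\[
\log\frac{\ex e^{-2\xi_m}}{(\ex e^{-\xi_m})^2}=m\,\ex\big(1-e^{-Y_m}\big)^2\leq-7\int_0^1\log\big|\ex e^{i\theta\xi_m}\big|\,d\theta\:.
\]
The right-hand side stays bounded, because $|\ex e^{i\theta\xi_m}|\to e^{-\pi\theta/2}$ uniformly on $[0,1]$.

The assertions about $(\star)$ now follow from Proposition \ref{star} below.\hfill$\Box$

\section{The Offspring Distribution}

The relative amount by which $f$ departs from its tangent at $1$ is measured by
\begin{equation}
\psi(y):=1-\frac{h(1-y)}{\mu}=\frac1\mu\sum_{k\geq2}\pi_k\sum_{j=1}^{k-1}\big(1-(1-y)^j\big)\:,\qquad0\leq y\leq1\:.\label{psi}
\end{equation}
Set $\psi(y):=\psi(1)$ for $y>1$. Then $\psi$ is continuous and nondecreasing, $0=\psi(0)\leq\psi\leq1$, and
\begin{equation}
1-f(1-y)=\mu y\big(1-\psi(y)\big)\:,\qquad0\leq y\leq1\:.\label{fpsi}
\end{equation}

\begin{lemma}\label{moment}
For any $c>0$, the integral $\int_0^\infty x\,\psi(ce^{-x})\,dx$ is finite if and only if \eqref{L} holds.
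\end{lemma}
{\it Proof}. A translation of $x$ reduces the claim to $c=1$. In \eqref{psi}, the term $1-(1-y)^j$ lies between $\frac12\min(1,jy)$ and $\min(1,jy)$, and
\[
\int_0^\infty x\min(1,je^{-x})\,dx=\tfrac12\log^2j+\log j+1\:.
\]
The sum of these numbers over $1\leq j<k$ is of exact order $k\log^2k$.\hfill$\Box$

\begin{prop}\label{star}
If \eqref{rv} holds, then \eqref{L} is equivalent to $(\star)$.
\end{prop}
{\it Proof}. For large $x$ we have $\mu x\,\psi(e^{-x})=e^{-\omega x}x^{1-\alpha}\cL(x)$, and $\cL(x)=x^{o(1)}$. This is integrable at infinity in precisely the three cases listed in $(\star)$.\hfill$\Box$\\

The next statement plays no part in the proof. It only explains the wording of Theorem \ref{main}.

\begin{prop}\label{counter}
There is an offspring distribution which satisfies \eqref{L} but not \eqref{rv}.
\end{prop}
{\it Proof}. Let $k_j:=2^{4^j}$ for $j\geq1$, and give $k_j$ a probability proportional to $k_j^{-3/2}$. Then \eqref{L} holds, and by \eqref{psi}, $\psi(y)$ is of exact order $\sum_jk_j^{-1/2}\min(1,k_jy)$. This sum is at least $y^{1/2}$ at the points $y=k_j^{-1}$, and it is $O(y^{3/4})$ at the points $y=k_j^{-2}$. Thus $\log\psi(y)/\log y$ has no limit as $y\to0$, whereas under \eqref{rv} it would tend to $\omega$.\hfill$\Box$

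\section{The General Case}\label{general}

A change of the unit of time affects neither $g$ nor $n_1$, so we take $\beta=1$. By \eqref{neutral}, $\mu e^{-t}\,dG(t)$ is the law of a positive random variable $X$, with finite mean $b:=\ex X$. Define
\[
a(t):=e^{-t}\big(1-G(t)\big)\:,\qquad M(t):=e^{-t}\,\ex Z_t
\]
for $t\geq0$, and let both vanish for $t<0$. By Fubini's theorem,
\begin{equation}
\int a(t)\,dt=1-\frac1\mu=n_1b\:,\qquad\int t\,a(t)\,dt=n_1b-\frac b\mu\:.\label{ints}
\end{equation}
(Integrals without limits extend over the real line.) The one result we quote about branching processes is the classical consequence of the renewal theorem \cite[Section IV.5]{an} that, for some constant $C$,
\begin{equation}
M(t)=a(t)+\ex M(t-X)\:,\qquad M\leq C\:,\qquad\lim_{t\to\infty}M(t)=n_1\:.\label{mean}
\end{equation}

Write $s=1-e^{-\tau}$ with $\tau>0$. A clone reaches a size of order $1/(1-s)$ at about the age $\tau$, so we measure time from there. Let
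\[
v_\tau(x):=e^{-x}\big(1-F_{\tau+x}(s)\big)\:,\qquad w_\tau(x):=v_\tau(x)\,\psi\big(e^xv_\tau(x)\big)
\]
for $x\geq-\tau$, and let both vanish for $x<-\tau$. Since $1-s^k\leq k(1-s)$, we have $v_\tau(x)\leq M(\tau+x)\leq C$. Consequently
\begin{equation}
0\leq w_\tau(x)\leq v_\tau(x)\leq e^{-x}\:,\qquad w_\tau(x)\leq C\psi(Ce^x)\:.\label{bounds}
\end{equation}
Now put $t=\tau+x$ in \eqref{bh}, subtract both sides from $1$, multiply by $e^{-x}$, and use \eqref{fpsi}. The result is
\begin{equation}
v_\tau(x)=a(\tau+x)+\ex\big[(v_\tau-w_\tau)(x-X)\big]\label{renew}
\end{equation}
for all real $x$. This is the renewal equation of \eqref{mean} with the defect $w_\tau$.

\begin{lemma}\label{ident}
For every $\tau>0$, and with $s=1-e^{-\tau}$,
\[
\int w_\tau(x)\,dx=n_1b\qquad\mbox{and}\qquad\Delta(s)=1-n_1+\frac1b\int x\,w_\tau(x)\,dx\:.
\]
\end{lemma}
{\it Proof}. All the integrals below converge absolutely, since $v_\tau$ and $w_\tau$ vanish to the left of $-\tau$ and are at most $e^{-x}$. Integrate \eqref{renew} over $x$. The term $\int v_\tau$ cancels, which leaves $\int w_\tau=\int a=n_1b$. Next, multiply \eqref{renew} by $x$ and integrate:
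\[
\int x\,v_\tau(x)\,dx=\int(t-\tau)\,a(t)\,dt+\int(x+b)\big(v_\tau(x)-w_\tau(x)\big)\,dx\:.
\]
This time $\int xv_\tau$ cancels. By \eqref{ints} and the first identity,
\[
b\int v_\tau(x)\,dx=n_1b\,\tau+b\,(1-n_1)+\int x\,w_\tau(x)\,dx\:.
\]
It remains to note that $\int v_\tau=(1-g(s))/(1-s)$ by \eqref{ldd}, and that $\tau=-\log(1-s)$.\hfill$\Box$\\

To let $\tau$ tend to infinity in this formula we need only pointwise convergence, with no rate.

\begin{lemma}\label{conv}
The limit $v(x):=\lim_{\tau\to\infty}v_\tau(x)$ exists for every $x$, and $v$ is nonincreasing.
\end{lemma}
By Athreya's theorem \cite{ath}, $e^{-t}Z_t$ converges in distribution to a finite random variable $W$, possibly zero, and the lemma follows with $v(x)=e^{-x}\big(1-\ex\exp(-e^xW)\big)$. A direct proof from \eqref{mean} is given in the appendix.

\begin{lemma}\label{key}
Let $w(x):=v(x)\,\psi(e^xv(x))$. If \eqref{L} holds, then
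\begin{equation}
\lim_{s\to1^-}\Delta(s)=1-n_1+\frac1b\int x\,w(x)\,dx\:,\label{delta}
\end{equation}
and this number is finite. If \eqref{L} fails, then $\Delta(s)\to-\infty$ as $s\to1^-$.
\end{lemma}
{\it Proof}. By Lemma \ref{conv}, $w_\tau\to w$ pointwise. If \eqref{L} holds, then \eqref{bounds} and Lemma \ref{moment} show that $|x|\,w_\tau(x)$ has an integrable majorant, namely $xe^{-x}$ for $x\geq0$ and $C|x|\,\psi(Ce^x)$ for $x<0$. So \eqref{delta} follows from Lemma \ref{ident} by dominated convergence.

Now let \eqref{L} fail. Since $\int_0^\infty xw_\tau\leq1$, it is enough by Lemma \ref{ident} to show that $\int_{-\infty}^0|x|\,w_\tau\to\infty$. If $v(x_0)=c>0$ for some $x_0$, then $w(x)\geq c\,\psi(ce^x)$ for $x\leq x_0$, and the claim follows from Fatou's lemma and Lemma \ref{moment}. If $v\equiv0$, then $\int_{-K}^\infty w_\tau\to0$ for every $K>0$, by \eqref{bounds} and dominated convergence. But the total mass of $w_\tau$ is $n_1b$. Hence $\liminf_\tau\int_{-\infty}^0|x|\,w_\tau\geq Kn_1b$, and $K$ is arbitrary.\hfill$\Box$

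\section{Discussion}

Lemma \ref{ident} shows where the two constants of Theorem \ref{main} come from. The function $w_\tau/(n_1b)$ is a probability density. It is located near the age $\tau=-\log(1-s)$, and this location accounts for the logarithmic term and its coefficient $n_1$. Its mean displacement from that age accounts for $\delta$, which is the number in \eqref{delta}. Condition \eqref{L} says exactly that this displacement stays bounded.

The Lea-Coulson model provides a check. There $f(s)=s^2$ and $G(t)=1-e^{-t}$, so that $n_1=1$, $\psi(y)=y/2$ on $[0,1]$, and $v(x)=1/(1+e^x)$. The function $w(x)=\frac12e^x(1+e^x)^{-2}$ is even, and \eqref{delta} gives $\delta=0$. This agrees with the known formula $(1-g(s))/(1-s)=-s^{-1}\log(1-s)$.

Neutrality is what makes $\mu e^{-\beta t}\,dG(t)$ a probability measure, and so it is responsible for both cancellations in Lemma \ref{ident}. That lemma holds for lattice life-times too. The non-lattice assumption is needed only for the limit in \eqref{mean}, and through it for Lemma \ref{conv}.

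\section{Appendix}

We prove Lemma \ref{conv}. Comparing solutions along the random walk with steps $X$ is the classical method for such equations, as in \cite{ath}. Let $S_n$ be the sum of $n$ independent copies of $X$, so that $S_n\to\infty$ almost surely.

Let $\overline v(x)$ and $\underline v(x)$ be the upper and lower limits of $v_\tau(x)$ as $\tau\to\infty$. They are also the upper and lower limits of $e^{-x}\big(1-F_t(1-e^{x-t})\big)$ as $t\to\infty$. Since $F_t$ is convex with $F_t(1)=1$, this expression is nonincreasing in $x$. Thus $\overline v$ and $\underline v$ are nonincreasing, and both are bounded by $C$. We must show that $D:=\overline v-\underline v$ vanishes.

Form $\overline w$ and $\underline w$ from $\overline v$ and $\underline v$ as $w_\tau$ was formed from $v_\tau$. By \eqref{fpsi},
\[
v_\tau(x)-w_\tau(x)=\mu^{-1}e^{-x}\Big(1-f\big(1-e^xv_\tau(x)\big)\Big)\:,
\]
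which is a continuous increasing function of $v_\tau(x)$. Fatou's lemma, applied to the bounded integrand in \eqref{renew}, therefore gives
\begin{equation}
\overline v(x)\leq\ex\big[(\overline v-\overline w)(x-X)\big]\:,\qquad\underline v(x)\geq\ex\big[(\underline v-\underline w)(x-X)\big]\:.\label{fatou}
\end{equation}
As $\overline w\geq\underline w$, we obtain $D(x)\leq\ex D(x-X)$, and by iteration
\[
0\leq D(x)\leq\lim_{n\to\infty}\ex D(x-S_n)=D(-\infty)\:.
\]
It remains to see that $D(-\infty)=0$.

This is clear if $\overline v\equiv0$, so suppose that $\overline v(x_0)=c>0$. Then $\overline w(x)\geq c\,\psi(ce^x)$ for $x\leq x_0$. Iterating the first inequality in \eqref{fatou} yields $\sum_{n\geq1}\ex\,\overline w(x_0-S_n)\leq C$. Hence
\[
U(y):=\sum_{n\geq1}\ex\,\psi(ye^{-S_n})
\]
is finite at $y=ce^{x_0}$, and by dominated convergence $U(y)\to0$ as $y\to0$.

By \eqref{mean} and \eqref{renew}, the difference $d(x):=M(\tau+x)-v_\tau(x)$ satisfies $d(x)=\ex\big[(d+w_\tau)(x-X)\big]$. It is bounded and vanishes for $x<-\tau$, so iteration and \eqref{bounds} give
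\[
0\leq M(\tau+x)-v_\tau(x)=\sum_{n\geq1}\ex\,w_\tau(x-S_n)\leq C\,U(Ce^x)\:.
\]
Since $M(\tau+x)\to n_1$ as $\tau\to\infty$, it follows that $D(x)\leq C\,U(Ce^x)$, and this tends to zero as $x\to-\infty$.\hfill$\Box$

\end{document}
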